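# A short proof of the stability of Riemann shocks in the Brenner–Navier–Stokes–Fourier limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eo, Eun and Kang proved that small Riemann shocks of the one-dimensional full Euler system are stable and unique among vanishing dissipation limits of the Brenner–Navier–Stokes–Fourier system, for perturbations of any size. We give a short, self-contained proof of this theorem and of the contraction estimate behind it. The proof does not truncate the unknowns, handles all viscous terms by one identity, and uses a cubic Poincaré inequality with an elementary proof. It also removes the low-temperature hypothesis of the original theorem and improves the bound on the shift.

## 1. Introduction

### 1.1. The theorems

Fix $R,\tau_0>0$ and $\gamma>1$, and put $c_v=R/(\gamma-1)$. We consider the Brenner–Navier–Stokes–Fourier system

$$
v_t-u_x=\nu\Big(\frac{\tau v_x}{v}\Big)_x,\qquad
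u_t+p_x=\nu\Big(\frac{\theta^2u_x}{v}\Big)_x,\qquad
E_t+(pu)_x=\nu\Big(\frac{\theta^2(\theta_x+uu_x)}{v}\Big)_x, \tag{1.1}
$$

where $p=R\theta/v$, $E=c_v\theta+u^2/2$ and $\tau=\tau_0+\theta^2$. The state $U=(v,u,E)$ lies in the convex set $\Omega=\{v>0,\ \theta>0\}$. The Euler flux is $f(U)=(-u,p,pu)$. With $\Phi(s)=s-1-\log s$, the relative entropy is

$$
\eta(U|\tilde U)=R\,\Phi(v/\tilde v)+c_v\Phi(\theta/\tilde\theta)+\frac{(u-\tilde u)^2}{2\tilde\theta}.
$$

A *shock of strength* $\varepsilon>0$ is a triple $(U_-,U_+,\sigma)$ with

$$
f(U_+)-f(U_-)=\sigma(U_+-U_-),\qquad u_->u_+,\qquad |v_+-v_-|=\varepsilon .
$$

Let $\bar U(x)=U_\pm$ for $\pm x>0$. For small $\varepsilon$, system (1.1) has a monotone travelling wave $\tilde U^\nu(x-\sigma t)$ joining $U_-$ to $U_+$, where $\tilde U^\nu(x)=\tilde U(x/\nu)$; see Lemma 2.

As in [EEK], we work with solutions in the class $\mathcal X_T$ defined by

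$$
(v-\tilde v,\,u-\tilde u,\,\theta-\tilde\theta)\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad 1/v,\ 1/\theta\in L^\infty((0,T)\times\mathbb R).
$$

Limits of $v$ and $\theta$ may be measures. Let $v=v_a\,dt\,dx+v_s$ be the Lebesgue decomposition of a nonnegative measure, and let $\bar v(t,x)$ take the values $v_\pm$. Following [KV2, EEK], set

$$
d\Phi(v/\bar v)=\Phi(v_a/\bar v)\,dt\,dx+v_s/\bar v^{\,\sharp}.
$$

Here $\bar v^{\,\sharp}=\max v_\pm$ on the closure of $\{\bar v=\max v_\pm\}$, and $\bar v^{\,\sharp}=\min v_\pm$ elsewhere. The same definition applies to $\theta$. We write $\mathcal M$ for the finite Radon measures on $\mathbb R$.

**Theorem 1.** *For every $U_-\in\Omega$ there are $\varepsilon_0,C>0$, depending only on $R,\gamma,\tau_0,U_-$, with the following property. Let $(U_-,U_+,\sigma)$ be a shock of strength $\varepsilon<\varepsilon_0$, and let $U^0$ satisfy $\mathcal E_0:=\int\eta(U^0|\bar U)\,dx<\infty$.*

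*(i) There are smooth $U_0^\nu:\mathbb R\to\Omega$ such that, as $\nu\to0$,*

$$
U_0^\nu\to U^0\ \text{ a.e.},\qquad \mathcal E^\nu:=\int\eta(U_0^\nu|\tilde U^\nu)\,dx\to\mathcal E_0 .
$$

*(ii) Let $T>0$, and let $U^\nu\in\mathcal X_T$ solve (1.1) with any such data. Along a subsequence, $(v^\nu,u^\nu,\theta^\nu)$ converges weakly in $\mathcal M_{\rm loc}((0,T)\times\mathbb R)$ to a limit $(v_\infty,u_\infty,\theta_\infty)$ with $v_\infty,\theta_\infty\in L^\infty(0,T;L^\infty+\mathcal M)$. There is $X_\infty\in BV(0,T)$ such that, with $\bar U$ evaluated at $x-X_\infty(t)$, the measures $d\Phi(v_\infty/\bar v)$ and $d\Phi(\theta_\infty/\bar\theta)$ belong to $L^\infty(0,T;\mathcal M)$, and for a.e. $t$,*

$$
R\int_{\mathbb R} d\Phi(v_\infty/\bar v)(t)+c_v\int_{\mathbb R} d\Phi(\theta_\infty/\bar\theta)(t)+\int_{\mathbb R}\frac{|u_\infty-\bar u|^2}{2\bar\theta}\,dx\le C\mathcal E_0, \tag{1.2}
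$$

$$
|X_\infty(t)-\sigma t|\le \frac{C\sqrt{T\mathcal E_0}}{\varepsilon}. \tag{1.3}
$$

*In particular, if $\mathcal E_0=0$, the limit is the Riemann shock $\bar U(x-\sigma t)$.*

Theorem 1 rests on a contraction estimate for $\nu=1$. For $\lambda>0$ define

$$
y=\frac{\tilde v-\min v_\pm}{\varepsilon},\qquad a=1+\lambda y,\qquad \omega=\frac{a\tilde\theta}{\theta_-},
$$

$$
\Delta(U|\tilde U)=\tau v\Big|\Big(\frac1v-\frac1{\tilde v}\Big)_x\Big|^2+\frac\theta v|(u-\tilde u)_x|^2+\frac1v|(\theta-\tilde\theta)_x|^2 .
$$

**Theorem 2.** *For every $U_-\in\Omega$ there are $\delta_0,c_0>0$ with the following property. Let $(U_-,U_+,\sigma)$ be a shock of strength $\varepsilon$, and let $\varepsilon/\delta_0<\lambda<\delta_0$. Let $U\in\mathcal X_T$ solve (1.1) with $\nu=1$ and datum $U_0$. Then there are $X\in C^1([0,T])$ with $X(0)=0$ and a function $\phi\ge0$ such that*

$$
|\dot X-\sigma|\le(3+2\phi)/\varepsilon^2
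$$

*and, with $U^X(t,x)=U(t,x+X(t))$, for all $t\in[0,T]$,*

$$
\int\omega\,\eta(U^X(t)|\tilde U)\,dx+c_0\int_0^t\!\!\int\big(|\tilde v'|\,\eta+\Delta\big)(U^X|\tilde U)\,dx\,dt'+\int_0^t\phi\,dt'\le\int\omega\,\eta(U_0|\tilde U)\,dx. \tag{1.4}
$$

### 1.2. Previous results

The best previous results are Theorems 1.1 and 1.2 of Eo, Eun and Kang [EEK]. They assume in addition that

$$
\theta_-\le\frac13\sqrt{\frac{R\tau_0}{R+R\gamma+(\gamma-1)^2}}, \tag{1.5}
$$

and they have $C(T)(\sqrt{\mathcal E_0}+\mathcal E_0^3)/\varepsilon$ on the right of (1.3). Theorem 1 contains their Theorem 1.1. Multiplying (1.4) by $\theta_-$ and decreasing $\delta_0$ gives their Theorem 1.2, since $(\varepsilon/\lambda)|a'|=|\tilde v'|$. (The time integrals printed there over $(0,T)$ are over $(0,t)$ in their proof.) We know of no other proof of these results. As in [EEK], the viscous solutions are taken as given.

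The method is the relative entropy method of Dafermos [Da] and DiPerna [Di], with the weight and shift of Kang and Vasseur [KV1, KV2], who treated barotropic flow. We borrow the following ideas.

- From [KV1, KV2]: the variable $y$, the shift driven by a functional $Y$, the local entropy bound when $Y$ is small, the reduction to a cubic Poincaré inequality, and the scaling in $\nu$.
- From [EEK]: the weight $a\tilde\theta$, and the use of the almost monotone decay of $\tilde v'$ in weighted supremum bounds.
- The splitting of the entropy variables orthogonally for the dissipation, which appears in Kwon, Meng and Vasseur [KMV] for perturbations small in $H^1$.
- The centre manifold construction of profiles, due to Majda and Pego [MP]. Profiles for the Brenner system were constructed in [EEKO, EE].

### 1.3. What is new

Besides removing (1.5) and improving the shift bound, we simplify the proof in three places.

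1. **The Poincaré inequality.** The versions in [KV1, EEK] assume an $L^2$ bound and rest on a numerical study of an auxiliary function. Lemma 1 needs no such bound. It follows from one covariance identity.
2. **The viscous terms.** In [EEK], nineteen error terms are estimated one at a time. We write the viscous flux in entropy variables and subtract the flux of the profile only where the solution is near the profile. All errors are then controlled by a single quantity.
3. **Large values.** In [EEK], $v$, $u$ and $\theta$ are truncated, and the functionals are compared with their truncated versions. Only part of the dissipation is used after truncation, which is the source of (1.5). We observe instead that the dissipation controls the derivatives of $v^{-1/2}$ and $\theta v^{-1/2}$, whose product is $p/R$. So either the dissipation dominates everything, or the solution is uniformly close to the profile outside two negligible tails.

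No estimate is imported from the papers above. Beyond basic analysis and measure theory, we use only the centre manifold theorem and the theorems of Peano and Helly.

## 2. A cubic Poincaré inequality

**Lemma 1.** *For every interval $J\subset[0,1]$ and every $W\in H^1(J)$,*

$$
\int_J\Big(\frac76W^2-\frac23W^3\Big)dy\le\frac{19}{20}\int_Jy(1-y)|W'|^2dy+\frac{70}{|J|}\Big(\int_J(W^2-2W)\,dy\Big)^2 .
$$

*Proof.* If $J=[y_1,y_2]$, then $(y-y_1)(y_2-y)\le y(1-y)$ on $J$. An affine change of variable therefore reduces the claim to $J=[0,1]$.

Write $\operatorname{sd}(g)=\|g-\int g\|_{L^2(0,1)}$. We use two classical inequalities:

$$
\operatorname{sd}(g)^2\le\frac12\int y(1-y)|g'|^2,\qquad \operatorname{sd}(g)\le\int\sqrt{y(1-y)}\,|g'| . \tag{2.1}
$$

For the first, integrate $|g(t)-g(s)|^2\le(t-s)\int_s^t|g'|^2$ over $0<s<t<1$. For the second, apply Minkowski's inequality to

$$
g(t)-\int g=\int_0^1 g'(y)\big(\mathbf 1_{t>y}-(1-y)\big)\,dy.
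$$

Put $Z=1-W$, $\rho=\|Z\|_2$, and

$$
\mathsf D=\int y(1-y)|Z'|^2,\qquad \mathsf Y=\int(W^2-2W)=\rho^2-1,\qquad \mathsf C=\int Z^3-\int Z\int Z^2 .
$$

Since $W^2-\frac23W^3=\frac23Z^3-Z^2+\frac13$ and $2\int Z=1+\rho^2-\int W^2$, we have

$$
\Big(1+\frac{\rho^2}3\Big)\int W^2-\frac23\int W^3=\frac23\mathsf C+\frac13\mathsf Y^2 . \tag{2.2}
$$

The second inequality in (2.1) gives $\operatorname{sd}(Z^2)\le2\rho\sqrt{\mathsf D}$. The first, together with $\operatorname{sd}(Z)\le\rho$, gives

$$
\rho\operatorname{sd}(Z)\le\operatorname{sd}(Z)+|\rho-1|\rho\le\sqrt{\mathsf D/2}+|\mathsf Y|.
$$

Hence $\mathsf C\le\operatorname{sd}(Z)\operatorname{sd}(Z^2)\le\sqrt2\,\mathsf D+2|\mathsf Y|\sqrt{\mathsf D}$.

Also $\rho^2\int W^2\ge\frac12\int W^2-8\mathsf Y^2$. This is clear if $\rho^2\ge\frac12$, and otherwise $\int W^2\le4$ and $\mathsf Y^2\ge\frac14$. So (2.2) yields

$$
\frac76\int W^2-\frac23\int W^3\le\frac{2\sqrt2}3\mathsf D+\frac43|\mathsf Y|\sqrt{\mathsf D}+3\mathsf Y^2 .
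$$

Finally, $\frac43|\mathsf Y|\sqrt{\mathsf D}\le\frac1{150}\mathsf D+\frac{200}3\mathsf Y^2$ and $\frac{2\sqrt2}3+\frac1{150}<\frac{19}{20}$. ∎

## 3. Entropy variables and the profile

The reflection $(x,u)\mapsto(-x,-u)$ preserves (1.1) and exchanges the two end states. We may therefore assume that $v_-<v_+$, so that $\sigma>0$, provided we allow the prescribed state to be either end state. Call it $U_*$. Then $\omega=a\tilde\theta/\theta_*$.

The positive constants $c,C$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $R,\gamma,\tau_0,U_*$.

The entropy and the entropy variables are

$$
S(U)=-R\log v-c_v\log\theta,\qquad V=\nabla S(U)=\Big(-\frac Rv,\ \frac u\theta,\ -\frac1\theta\Big).
$$

Direct computation gives

$$
\eta(U|\tilde U)=S(U)-S(\tilde U)-\tilde V\cdot(U-\tilde U),\qquad V^{\mathsf T}f'(U)=0.
$$

The first identity shows that $S''>0$. Differentiating the second shows that $S''f'$ is symmetric.

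System (1.1) reads $U_t+f(U)_x=\nu\,\Pi_x$, where $\Pi=B(U)V_x$ and $B$ is the symmetric positive definite matrix with

$$
|\xi|_B^2:=\xi\cdot B(U)\xi=\frac{\tau v}R\xi_1^2+\frac{\theta^3}v(\xi_2+u\xi_3)^2+\frac{\theta^4}v\xi_3^2 . \tag{3.1}
$$

In particular,

$$
|V_x|_B^2=4R\tau\,|(v^{-1/2})_x|^2+\frac\theta vu_x^2+\frac1v\theta_x^2 . \tag{3.2}
$$

The eigenvalues of $f'$ are $0$ and $\pm\sqrt{\gamma p/v}$. Let $\sigma_*=\sqrt{\gamma p_*/v_*}$, and let $r$ be the corresponding eigenvector of $f'(U_*)$ with first component $1$. In the coordinates $(v,u,\theta)$ it is $(1,-\sigma_*,-(\gamma-1)\theta_*/v_*)$. By the symmetry of $S''f'$, the vector $l=S''(U_*)r$ is a left eigenvector for $\sigma_*$. Put

$$
\alpha=\tfrac12\,l\cdot r,\qquad \beta=l\cdot B(U_*)l,\qquad k=-\tfrac12\,l\cdot f''(U_*)(r,r).
$$

Clearly $\alpha,\beta>0$. Differentiating the eigenvalue equation along $r$ gives

$$
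k=-\alpha\,\partial_r\sqrt{\gamma p/v}=\frac{\alpha(\gamma+1)\sigma_*}{2v_*}>0.
$$

**Lemma 2.** *For small $\varepsilon$ there is a monotone profile $\tilde U$, unique up to translation. We have $|\tilde U-U_*|+|\sigma-\sigma_*|\lesssim\varepsilon$. With $j=\tilde v'=\varepsilon y'$ and $\tilde\Pi=B(\tilde U)\tilde V'$,*

$$
j=\varepsilon^2\Big(\frac k\beta+O(\varepsilon)\Big)y(1-y),\qquad \tilde V'=j\,(l+O(\varepsilon)),\qquad |\tilde\Pi'|\lesssim\varepsilon j . \tag{3.3}
$$

*Proof.* The jump conditions give

$$
\sigma^2=-\frac{p_+-p_-}{v_+-v_-}=\gamma\,\frac{p_++p_-}{v_++v_-},
$$

so $|U_\pm-U_*|+|\sigma-\sigma_*|\lesssim\varepsilon$. The integrated profile equation is

$$
B(U)S''(U)\,U'=f(U)-f(U_*)-\sigma(U-U_*). \tag{3.4}
$$

We append the equation $\sigma'=0$. The linearization at $(U_*,\sigma_*)$ is block diagonal, with $U$-block $(S''BS'')^{-1}\,S''(f'-\sigma_*)$. This is a positive definite matrix times a symmetric one, so it is diagonalizable over $\mathbb R$. Its kernel is $\mathbb Rr$.

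By the centre manifold theorem [Va], there is a locally invariant $C^4$ surface $U=\Gamma(v,\sigma)$, with $\Gamma_v(v_*,\sigma_*)=r$, that contains every complete orbit staying near $(U_*,\sigma_*)$. In particular it contains $(U_\pm,\sigma)$ and every monotone profile. On this surface (3.4) reduces to a scalar equation $v'=\varphi(v,\sigma)$.

Take $\sigma=\sigma_*$ and multiply (3.4) by $l$. This gives

$$
\big(\beta+O(|v-v_*|)\big)\,\varphi(v,\sigma_*)=-k(v-v_*)^2+O(|v-v_*|^3).
$$

Hence $\varphi_{vv}(v_*,\sigma_*)=-2k/\beta$. Since $\varphi(v_\pm,\sigma)=0$, the error formula for linear interpolation gives

$$
\varphi(v,\sigma)=\big(k/\beta+O(\varepsilon)\big)(v-v_-)(v_+-v)\qquad\text{on }[v_-,v_+].
$$

This proves existence, uniqueness and the formula for $j$. Monotonicity and the other claims follow from $\tilde U'=j\,\Gamma_v=j(r+O(\varepsilon))$ and $\tilde\Pi'=(f'(\tilde U)-\sigma)\tilde U'$. ∎

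We normalize $y(0)=\frac12$. By (3.3), $y:\mathbb R\to(0,1)$ is an increasing diffeomorphism, $j$ decays exponentially, and $j\,dx=\varepsilon\,dy$. We use both $x$ and $y$ as coordinates.

## 4. Pointwise bounds and the entropy identity

Let $U:\mathbb R\to\Omega$ satisfy $U-\tilde U\in H^1$. Write $\eta=\eta(U|\tilde U)$ and $\Delta=\Delta(U|\tilde U)$, and set

$$
z=V-\tilde V,\qquad f(U|\tilde U)=f(U)-f(\tilde U)-f'(\tilde U)(U-\tilde U),
$$

$$
q=-\tilde V\cdot\big(f(U)-f(\tilde U)\big)=\frac{(p-\tilde p)(u-\tilde u)}{\tilde\theta}.
$$

Fix a closed ball $K\subset\Omega$ centred at $U_*$. Fix a smooth function $\zeta(U)$ supported in its interior and equal to $1$ on the concentric ball of half the radius. For small $\varepsilon$ the profile lies in the smaller ball.

Call a point *near* if $U\in K$ there, and *far* otherwise. At near points,

$$
\eta\simeq|U-\tilde U|^2\simeq|z|^2,\qquad |\xi|_B\simeq|\xi|.
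$$

At far points, convexity of $\eta(\cdot|\tilde U)$ gives

$$
\eta\gtrsim|U-\tilde U|\gtrsim1+v+\theta+u^2 . \tag{4.1}
$$

So at every point $|U-\tilde U|\lesssim\sqrt\eta+\eta$ and $v+\theta+u^2\lesssim1+\eta$.

Define

$$
h=\Big(\frac1{\sqrt v}-\frac1{\sqrt{\tilde v}},\ \frac\theta{\sqrt v}-\frac{\tilde\theta}{\sqrt{\tilde v}}\Big),\qquad g=\tilde V'-\zeta(U)B(U)^{-1}\tilde\Pi,
$$

$$
M=1+\theta^2+\frac{1+\theta^3}v,\qquad e=j\sqrt{M\eta}.
$$

The quantity $e$ will control all the viscous errors.

**Lemma 3.** *The following bounds hold almost everywhere.*

- (a) $j|z|_B+|g|_B\lesssim e$.
- (b) $\sqrt\Delta+|h_x|+|\zeta(U)_x|\lesssim|z_x|_B+e$, *and* $|V_x|_B\lesssim|z_x|_B+e+j$.
- (c) $|(\sqrt M)_x|\lesssim\sqrt{1+\eta}\;|V_x|_B$.
- (d) $|q|\lesssim\sqrt\eta\,(|h|+|h|^2)$, *and* $|q|+|f(U|\tilde U)|\lesssim\eta+\mathbf 1_{\rm far}\sqrt\eta\,|h|^2$.

*Proof.* The function $\sqrt M$ is the length of the vector $(1,\theta,v^{-1/2},\theta^{3/2}v^{-1/2})$. By (3.2), the derivative of this vector has length $\lesssim\sqrt{1+v+\theta}\,|V_x|_B$. This proves (c).

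Since $p=R\cdot v^{-1/2}\cdot\theta v^{-1/2}$, we have $|p-\tilde p|\lesssim|h|+|h|^2$. This proves the first part of (d). We check the other claims separately at near and far points.

*Near points.* The matrix $\mathrm{Id}-\zeta(U)B(U)^{-1}B(\tilde U)$ vanishes at $U=\tilde U$, so $|g|\lesssim j|z|$. This gives (a). For any smooth function $\chi$ of the state, viewed as a function of $V$,

$$
\big|(\chi(V)-\chi(\tilde V))_x\big|=\big|\chi'(V)z_x+(\chi'(V)-\chi'(\tilde V))\tilde V'\big|\lesssim|z_x|+j|z|.
$$

Together with $V_x=z_x+\tilde V'$, this gives (b). Part (d) is Taylor's formula.

*Far points.* Here $\zeta(U)=\zeta(U)_x=0$ and $g=\tilde V'$. By (3.1) and (4.1),

$$
|B|\lesssim M\eta,\qquad |V|_B^2=(R\tau+\theta^2)/v\lesssim M.
$$

This gives (a), and also $|V_x|_B\lesssim|z_x|_B+e$. By (3.2),

$$
\Delta+|h_x|^2\lesssim|V_x|_B^2+j^2\Big(1+\tau v+\frac{1+\theta}v\Big)\lesssim|V_x|_B^2+e^2,
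$$

which gives (b). Finally, $|f(U)|\lesssim(1+|u|)(1+p)\lesssim\sqrt\eta\,(1+|h|^2)$, which with (4.1) gives (d). ∎

Now let $U\in\mathcal X_T$ solve (1.1) with $\nu=1$. The equations give $U_t\in L^2(0,T;L^2)$. Hence $U-\tilde U\in C([0,T];H^1)$, and the following calculation is justified.

Let $X\in C^1$, and evaluate the profile and $\omega$ at $x-X(t)$. Then

$$
\begin{aligned}
\eta_t&=z\cdot U_t+\dot X\,\tilde V'\cdot(U-\tilde U),\\
q_x&=z\cdot f(U)_x-\tilde V'\cdot(f(U)-f(\tilde U)),\\
\tilde\Pi'\cdot S''(\tilde U)(U-\tilde U)&=\tilde V'\cdot(f'(\tilde U)-\sigma)(U-\tilde U).
\end{aligned}
$$

The second line uses $V^{\mathsf T}f'(U)=0$. The third uses the profile equation and the symmetry of $S''f'$. Add the three lines, multiply by $\omega$ and integrate. After a translation we obtain

$$
\frac d{dt}\int\omega\,\eta(U^X|\tilde U)\,dx=(\dot X-\sigma)\,Y(U^X)+H(U^X)+P(U^X), \tag{4.2}
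$$

where

$$
\begin{aligned}
Y&=\int\big[-\omega'\eta+\omega\tilde V'\cdot(U-\tilde U)\big]dx,\\
H&=\int\big[\omega'(q-\sigma\eta)-\omega\tilde V'\cdot f(U|\tilde U)\big]dx,\\
P&=-\int\big[(\omega z)_x\cdot\Pi+\omega\,\tilde\Pi'\cdot S''(\tilde U)(U-\tilde U)\big]dx .
\end{aligned}
$$

Add $0=\int(\omega\,\zeta(U)\,z\cdot\tilde\Pi)_x\,dx$ to $P$. Since $\Pi-\zeta(U)\tilde\Pi=B(U)(z_x+g)$, we get

$$
P=\int\Big[-(\omega z)_x\cdot B(U)(z_x+g)+\omega\,\zeta(U)_x\,z\cdot\tilde\Pi+\omega\,\tilde\Pi'\cdot\big(\zeta(U)z-S''(\tilde U)(U-\tilde U)\big)\Big]dx. \tag{4.3}
$$

## 5. The contraction estimate

Put $\delta=\varepsilon/\lambda$. In this section $o(1)$ denotes a quantity that tends to $0$ as $\lambda+\delta\to0$, uniformly in $U$ and $x$.

**Proposition 4.** *There are $c_0,\delta_0>0$ such that the following holds for $\lambda,\delta<\delta_0$. If $U:\mathbb R\to\Omega$ satisfies $U-\tilde U\in H^1$ and $|Y|\le\varepsilon^2$, then*

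$$
F:=H+P+c_0\int(j\eta+\Delta)\,dx\le\frac{Y^2}{\varepsilon^4}.
$$

*Proof.* By Lemma 2, $\omega=1+o(1)$, $\omega'=bj/\delta$ and $\omega\tilde V'=j\,\tilde l$, where $b=1+o(1)$ and $\tilde l=l+o(1)$. Hence

$$
\frac Y\varepsilon=\int_0^1\Big[-\frac b\delta\eta+\tilde l\cdot(U-\tilde U)\Big]dy,\qquad
\frac H\varepsilon=\int_0^1\Big[\frac b\delta(q-\sigma\eta)-\tilde l\cdot f(U|\tilde U)\Big]dy. \tag{5.1}
$$

Introduce the finite quantities

$$
I=\int_0^1\eta\,dy,\qquad D=\frac1\varepsilon\int|z_x|_B^2\,dx,\qquad N=I+D,\qquad Q=\frac1\varepsilon\int e^2dx=\int_0^1jM\eta\,dy .
$$

**Step 1: the local entropy is small.** By (5.1), $I\lesssim\delta(\varepsilon+\sqrt I+I)$. Since $\varepsilon\le\delta$, this gives

$$
I\lesssim\delta^2 . \tag{5.2}
$$

Choose $y_0=y(x_0)\in[\frac13,\frac23]$ with $\eta(y_0)\le3I$. By (4.1), this point is near, and the far set has $y$-measure $O(\delta^2)$.

**Step 2: the viscous terms.** By (3.3) and the concavity of $y(1-y)$, we have $j(x)\lesssim j(x')$ whenever $x'$ lies between $x_0$ and $x$. Integrate Lemma 3(c) from $x_0$ to $x$, then use Cauchy–Schwarz and Lemma 3(b):

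$$
j(x)M(x)\lesssim\varepsilon^2+\int j(1+\eta)\,dx'\int|V_x|_B^2\,dx'\lesssim\varepsilon^2(1+D+Q).
$$

Thus $Q\lesssim\varepsilon^2I(1+D+Q)$. By (5.2) the last term can be absorbed, and

$$
Q\lesssim\varepsilon^2N,\qquad \frac1\varepsilon\int(\Delta+|h_x|^2)\,dx\lesssim D+Q\lesssim N . \tag{5.3}
$$

We have $|\zeta(U)z-S''(\tilde U)(U-\tilde U)|\lesssim\eta$, by Taylor's formula at near points and by (4.1) at far points. Also $|\omega'|\,|z|_B\lesssim e/\delta$, and $|z\cdot\tilde\Pi|\lesssim e$ at near points. By Lemma 3(a,b), the integrand in (4.3) is therefore at most

$$
-\omega|z_x|_B^2+C\delta^{-1}e\,(|z_x|_B+e)+C\varepsilon j\eta .
$$

Since $\varepsilon/\delta=\lambda$, (5.3) gives

$$
P/\varepsilon\le-D+o(1)N.
$$

It now suffices to prove, for a fixed $c>0$, that

$$
H/\varepsilon-D\le-cN+C(Y/\varepsilon)^2 . \tag{5.4}
$$

Indeed, $\int(j\eta+\Delta)\,dx\lesssim\varepsilon N$ by (5.3). So for small $c_0$ and $\delta_0$, (5.4) implies $F\le CY^2/\varepsilon\le Y^2/\varepsilon^4$.

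**Step 3: large dissipation.** Let $L(y)=\log\frac1{y(1-y)}$. This function exceeds $1$, and all its positive powers are integrable on $(0,1)$. By (3.3), $|x-x_0|\lesssim L(y)/\varepsilon$. Hence (5.3) gives

$$
|h(y)|^2\le2|h(y_0)|^2+2|x-x_0|\int|h_x|^2dx'\lesssim N\,L(y). \tag{5.5}
$$

Apply Lemma 3(d) and Hölder's inequality in $y$ with exponents $2,4,4$:

$$
\frac H\varepsilon\le\frac C\delta\Big(I+I^{1/2}\,|\{\text{far}\}|^{1/4}\,N\Big)\le C\big(\delta+\sqrt\delta\,N\big).
$$

If $N\ge\sqrt\delta$, then $H/\varepsilon-D=H/\varepsilon+I-N\le-N+C\sqrt\delta\,N$, and (5.4) holds. From now on we assume $N<\sqrt\delta$.

**Step 4: the tails.** Let $J=[\delta^2,1-\delta^2]$ and $J^c=(0,1)\setminus J$. By Lemma 3(d) and Young's inequality, the integrand of $H/\varepsilon$ is at most

$$
\delta^{-1}\big(-c\eta+C|h|^2+C|h|^4\big).
$$

By (5.5), $\int_{J^c}(|h|^2+|h|^4)\,dy\lesssim N\delta^2\log^2(1/\delta)$. So the contribution of $J^c$ to $H/\varepsilon$ is at most

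$$
-\frac c\delta\int_{J^c}\eta\,dy+o(1)N .
$$

By (5.1) and (5.2), its contribution to $Y/\varepsilon$ is $O\big((\int_{J^c}\eta\,dy)^{1/2}\big)$.

**Step 5: Taylor expansion on $J$.** On $J$ we have $NL\lesssim\sqrt\delta\log(1/\delta)=o(1)$. So (5.5) gives $|v-\tilde v|+|\theta-\tilde\theta|\lesssim|h|=o(1)$ there. In particular $|(u-\tilde u)_x|^2\lesssim\Delta$ on $J$, and the argument for (5.5) applies to $u-\tilde u$ on $J$. Thus all points of $J$ are near, and

$$
|z|^2\lesssim NL=o(1)\qquad\text{on }J.
$$

Together with (5.2) this gives

$$
\int_J|z|^2dy\lesssim I\lesssim\min(N,\delta^2),\qquad \int_J|z|^3dy\le\|z\|_{L^2(J)}\|z\|_{L^4(J)}^2\lesssim\delta N . \tag{5.6}
$$

Write $z=s\,l+n$, where $s$ is scalar and $n\cdot B(U_*)l=0$. Then $z_y\cdot B(U_*)z_y\ge\beta s_y^2$. By (3.3),

$$
D\ge(1-o(1))\,k\int_Jy(1-y)s_y^2\,dy . \tag{5.7}
$$

The quantity $q-\sigma\eta$ is a smooth function of $(\tilde V,\sigma,z)$ that vanishes, with its $z$-gradient, at $z=0$. Hence

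$$
q-\sigma\eta=G(z)+O(\varepsilon|z|^2),
$$

where $G$ is the same function at $(\tilde V,\sigma)=(V_*,\sigma_*)$. Let $U(z)$ be the state with entropy variables $V_*+z$. From $V^{\mathsf T}f'(U)=0$ we get

$$
dG=z\cdot\big(f'(U(z))-\sigma_*\big)\,S''(U(z))^{-1}dz .
$$

So the Hessian of $G$ at $0$ is $(f'(U_*)-\sigma_*)S''(U_*)^{-1}$. Since $\sigma_*$ is the largest eigenvalue of $f'(U_*)$ and is simple, this symmetric matrix is negative semidefinite with kernel $\mathbb Rl$. Along the kernel, $U(sl)=U_*+sr+O(s^2)$, and

$$
\frac d{ds}G(sl)=s\,l\cdot\big(f'(U(sl))-f'(U_*)\big)(r+O(s))=-2ks^2+O(|s|^3).
$$

The cubic part of $G$ is therefore $-\frac23ks^3+O(|n||z|^2)$. Young's inequality gives, on $J$,

$$
q-\sigma\eta\le-c|n|^2-\tfrac23ks^3+C|z|^4+C\varepsilon|z|^2 .
$$

Also $U-\tilde U=sr+O(|n|)+o(1)|z|$ on $J$, so

$$
\begin{aligned}
-\tilde l\cdot f(U|\tilde U)&=ks^2+O(|n||z|)+o(1)|z|^2,\\
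\eta&=\alpha s^2+O(|n||z|)+o(1)|z|^2,\\
\tilde l\cdot(U-\tilde U)&=2\alpha s+O(|n|)+o(1)|z| .
\end{aligned}
$$

Put $\Theta=\int_J|n|^2dy+\int_{J^c}\eta\,dy$. Insert these expansions in (5.1), and use (5.6), Step 4 and $\varepsilon/\delta=o(1)$. In $H$, the term $O(|n||z|)$ is absorbed by $-c|n|^2/\delta$ at the cost of $C\delta|z|^2$. In $Y$, we use $\delta^{-1}\int_J|n||z|\lesssim\sqrt\Theta$ and $\delta^{-1}\int_J|z|^2\lesssim\sqrt N$. The result is

$$
\frac H\varepsilon\le k\int_J\Big(s^2-\frac2{3\delta}s^3\Big)dy-\frac c\delta\Theta+o(1)N, \tag{5.8}
$$

$$
\alpha\Big|\int_J\Big(\frac{s^2}\delta-2s\Big)dy\Big|\le\frac{|Y|}\varepsilon+C\sqrt\Theta+o(1)\sqrt N . \tag{5.9}
$$

**Step 6: conclusion.** Apply Lemma 1 to $W=s/\delta$ and multiply by $k\delta^2$. With (5.7) and (5.9), this gives

$$
k\int_J\Big(\frac76s^2-\frac2{3\delta}s^3\Big)dy\le\frac{19}{20}D+C(Y/\varepsilon)^2+C\Theta+o(1)N .
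$$

By (5.8),

$$
\frac H\varepsilon-D\le-\frac k6\int_Js^2dy-\frac D{20}-\Big(\frac c\delta-C\Big)\Theta+C(Y/\varepsilon)^2+o(1)N .
$$

Since $I\lesssim\int_Js^2dy+\Theta$, this proves (5.4). ∎

**Proof of Theorem 2.** Let $\operatorname{sat}(s)=\max(-1,\min(1,s))$ and $F_+=\max(F,0)$. Consider the equation

$$
\dot X=\sigma-\varepsilon^{-2}\operatorname{sat}\big(Y(U^X)/\varepsilon^2\big)\,\big(1+2F_+(U^X)\big),\qquad X(0)=0 .
$$

Its right side is continuous in $(t,X)$, because $U-\tilde U\in C([0,T];H^1)$. It is also bounded, because the integrands of $F$ are bounded by $|U_x^X|^2+j$ times a constant independent of $(t,X)$. Peano's theorem gives a solution $X\in C^1([0,T])$.

Put $\phi=F_+\mathbf 1_{\{|Y|>\varepsilon^2\}}$.

- If $|Y|\le\varepsilon^2$, Proposition 4 gives $F_+\le1$ and $(\dot X-\sigma)Y+F\le-Y^2/\varepsilon^4+F\le0$.
- If $|Y|>\varepsilon^2$, then $(\dot X-\sigma)Y+F\le-2F_++F\le-\phi$.

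In both cases $|\dot X-\sigma|\le(3+2\phi)/\varepsilon^2$ and $(\dot X-\sigma)Y+F\le-\phi$. Integrating (4.2) gives (1.4). ∎

## 6. Proof of Theorem 1

Take $\varepsilon_0=\delta_0^2$ and $\lambda=\sqrt\varepsilon$. Constants remain independent of $\varepsilon,\nu,T$ and $\mathcal E_0$. We write $o_\nu(1)$ for quantities that tend to $0$ with $\nu$, all other parameters being fixed.

### 6.1. The initial data

The map $\Psi(s)=\operatorname{sgn}(s-1)\sqrt{\Phi(s)}$ is a smooth diffeomorphism from $(0,\infty)$ onto $\mathbb R$. Define

$$
\Lambda(U,\tilde U)=\Big(\sqrt R\,\Psi(v/\tilde v),\ \frac{u-\tilde u}{(2\tilde\theta)^{1/2}},\ \sqrt{c_v}\,\Psi(\theta/\tilde\theta)\Big).
$$

Then $|\Lambda|^2=\eta(U|\tilde U)$, and $U\in\Omega$ is a smooth function of $(\Lambda,\tilde U)\in\mathbb R^3\times\Omega$.

By cutting off and mollifying, choose $\Lambda^\nu\in C_c^\infty$ converging to $\Lambda(U^0,\bar U)$ in $L^2$ and almost everywhere. Define $U_0^\nu$ by $\Lambda(U_0^\nu,\tilde U^\nu)=\Lambda^\nu$. Since $\tilde U^\nu(x)\to\bar U(x)$ for $x\ne0$, these data satisfy (i).

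### 6.2. Uniform bounds

Apply Theorem 2 to $U^\nu(\nu t,\nu x)$, and let $X$ be the resulting shift. Put

$$
X_\nu(t)=\nu X(t/\nu),\qquad \hat U=\tilde U^\nu(x-X_\nu(t)).
$$

Rescaling gives

$$
\sup_t\int\eta(U^\nu|\hat U)\,dx+\nu\int_0^T\!\!\int\Delta(U^\nu|\hat U)\,dx\,dt\lesssim\mathcal E^\nu,\qquad \int_0^T|\dot X_\nu-\sigma|\,dt\lesssim\frac{T+\mathcal E^\nu}{\varepsilon^2}. \tag{6.1}
$$

### 6.3. The shift

In this subsection we drop the index $\nu$ on $v,u,\theta$ and write $\Delta=\Delta(U^\nu|\hat U)$. Pass to a subsequence along which $\sup_t|X_\nu(t)-\sigma t|\to m<\infty$, and put

$$
\ell=m+\sigma T+\mathcal E_0.
$$

Let $\psi$ be the piecewise linear cutoff equal to $1$ on $[-2\ell,2\ell]$ and to $0$ outside $[-3\ell,3\ell]$. For small $\nu$ we have $|X_\nu|\le3\ell/2$. By exponential decay, uniformly in $t$, we have $\int\psi\,\hat v_x\,dx\to\varepsilon$ and $\sup_{|x|\ge2\ell}|\hat v_x|\to0$.

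The mass equation gives

$$
(v-\hat v)_t=(u-\hat u)_x+\nu\Big(\frac{\tau v_x}v-\frac{\hat\tau\hat v_x}{\hat v}\Big)_x+(\dot X_\nu-\sigma)\hat v_x .
$$

Test it with $\psi$ and use the second bound in (6.1):

$$
\varepsilon m\le2\sup_t\int\psi|v-\hat v|\,dx+\iint|\psi'||u-\hat u|+\nu\iint|\psi'|\frac{\tau|v_x|}v+o_\nu(1). \tag{6.2}
$$

By (6.1), the first two terms on the right are at most

$$
C\big(\sqrt{\ell\mathcal E^\nu}+\mathcal E^\nu+T\sqrt{\mathcal E^\nu/\ell}\big)\le C\sqrt{\ell\mathcal E_0}+o_\nu(1).
$$

For the third term, note that $v\lesssim\eta(U^\nu|\hat U)$ where $\theta>\hat\theta+1$. Since $\theta-\hat\theta$ vanishes at infinity, Cauchy–Schwarz gives

$$
\sup_x(\theta-\hat\theta-1)_+^2\le\int_{\{\theta>\hat\theta+1\}}v\,dx\int\Delta\,dx\lesssim\mathcal E^\nu\int\Delta\,dx .
$$

Consequently

$$
A_\nu:=\nu\int_0^T\!\!\int_{|x|\le3\ell}\tau v\,dx\,dt\lesssim\big(\nu T+(\mathcal E^\nu)^2\big)(\ell+\mathcal E^\nu)\lesssim\ell^3+o_\nu(1).
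$$

Now $\tau|v_x|/v\le\sqrt{\tau v\Delta}+C\tau v|\hat v_x|$. So the third term in (6.2) is at most

$$
C\ell^{-1}\sqrt{A_\nu\mathcal E^\nu}+o_\nu(1)\le C\sqrt{\ell\mathcal E_0}+o_\nu(1).
$$

Letting $\nu\to0$ gives $\varepsilon^2m^2\lesssim(m+T+\mathcal E_0)\mathcal E_0$. Hence

$$
m\le m_0+C\mathcal E_0/\varepsilon^2,\qquad\text{where } m_0:=C\sqrt{T\mathcal E_0}/\varepsilon .
$$

Let $\xi_\nu(t)$ be the point of $[\sigma t-m_0,\sigma t+m_0]$ nearest to $X_\nu(t)$. The functions $\xi_\nu$ are bounded in $BV(0,T)$, and

$$
\sup_t|\xi_\nu-X_\nu|\le C\mathcal E_0/\varepsilon^2+o_\nu(1).
$$

For any two states $U_1,U_2$ on the profile,

$$
\eta(U|U_1)\lesssim\eta(U|U_2)+|U_1-U_2|^2.
$$

For $U\in K$ this is the triangle inequality. For $U\notin K$ it follows from (4.1), since the two relative entropies differ by an affine function of $U$ with bounded coefficients.

The profile has total variation $O(\varepsilon)$, so $\int|\tilde U^\nu(x-\xi_\nu)-\tilde U^\nu(x-X_\nu)|^2dx\lesssim\varepsilon^2|\xi_\nu-X_\nu|$. With $\check U^\nu=\tilde U^\nu(x-\xi_\nu(t))$ and $\eta^\nu=\eta(U^\nu|\check U^\nu)$, we conclude that

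$$
\sup_t\int\eta^\nu dx\le C\mathcal E_0+o_\nu(1). \tag{6.3}
$$

### 6.4. Passage to the limit

By Helly's theorem, along a subsequence $\xi_\nu\to X_\infty\in BV(0,T)$ pointwise. The limit satisfies (1.3). Moreover $\check U^\nu\to\bar U=\bar U(x-X_\infty(t))$ boundedly and almost everywhere.

By (6.3) and the bound $v^\nu+\theta^\nu\lesssim1+\eta^\nu$, we may also assume that

$$
v^\nu\rightharpoonup v_\infty,\qquad\theta^\nu\rightharpoonup\theta_\infty,\qquad\eta^\nu\rightharpoonup\mu\qquad\text{in }\mathcal M_{\rm loc},
$$

and that $u^\nu-\check u^\nu\rightharpoonup u_\infty-\bar u$ weakly-$*$ in $L^\infty(0,T;L^2)$. Lower semicontinuity of the norm bounds the velocity term in (1.2).

By (6.3), $\mu(O\times\mathbb R)\le C\mathcal E_0|O|$ for every open $O\subset(0,T)$. By disintegration, every nonnegative measure dominated by $C\mu$ therefore lies in $L^\infty(0,T;\mathcal M)$ with norm $O(\mathcal E_0)$.

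For $v\ge0$ and $w>0$, elementary calculus gives

$$
w\,\Phi(v/w)=\sup_{\kappa\in\mathbb Q,\ \kappa<1}\big[\kappa v+w\log(1-\kappa)\big]. \tag{6.4}
$$

Hence $\kappa v^\nu+\check v^\nu\log(1-\kappa)\le C\eta^\nu$, with $C$ independent of $\kappa$. This inequality is linear, so it passes to the limit:

$$
\kappa\,v_\infty+\bar v\log(1-\kappa)\,dt\,dx\le C\mu . \tag{6.5}
$$

Taking $\kappa=\frac12$ shows that $v_\infty\in L^\infty(0,T;L^\infty+\mathcal M)$.

Write $v_\infty=v_a\,dt\,dx+v_s$ and $\mu=\mu_a\,dt\,dx+\mu_s$. The absolutely continuous part of (6.5), with (6.4), gives $\bar v\,\Phi(v_a/\bar v)\le C\mu_a$. The singular part, with $\kappa=\frac12$, gives $v_s\le C\mu_s$. Since $\bar v$ and $\bar v^{\,\sharp}$ are bounded below,

$$
d\Phi(v_\infty/\bar v)\le C\mu.
$$

The same argument applies to $\theta_\infty$. This proves (1.2) and completes the proof of Theorem 1. ∎
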